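\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\mldeg}{MLdeg}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}

\title{\textbf{The Maximum Likelihood Degree \\ Exceeds the Number of Moduli}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
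We prove that a very affine variety of maximum likelihood (ML) degree $k\geq1$ depends on at most $k-1$ moduli, whatever its dimension, degree and singularities. For a toric model, the ML degree exceeds that of a facial submodel by at least the number of additional moduli. Apart from two numerical exceptions, a variety with $k-1$ moduli, or with more than $3k/4$, arises from a point or a curve through a Horn uniformization. In semiabelian varieties with abelian part of dimension $g$ the bound becomes $k+g-1$, which for curves is Riemann's count. We apply the results to Euler stratifications and data discriminants.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{maximum likelihood (ML) degree} \cite{CHKS} of a subvariety $X$ of an algebraic torus counts the critical points on $X$ of a general log-likelihood function. For smooth $X$ it is the signed Euler characteristic \cite{FK,Huh13}, and in physics it counts master integrals \cite{BBKP}. The varieties in these applications come in families, and a basic problem is to understand the loci on which the ML degree is constant.

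For the scaled toric varieties $X_{A,c}$ that represent log-affine models, these loci form the \emph{Euler stratification} of the space of scalings $c$ \cite{TW}. The open stratum is the complement of the principal $A$-determinant \cite{Est,ABB}, and Matsubara-Heo \cite{MH} proved that over a smooth base the ML degree drops along a hypersurface. Deeper strata and special scalings have been studied for particular polytopes \cite{CHKO,HKNR,Old,DLL}. Am\'endola, Oldekop and Wiesmann \cite{AOW} found a constraint valid for every scaling: no facial submodel has larger ML degree than the model. For general $X$, Huh \cite{Huh14} showed that ML degree one forces a Horn uniformization, extending work of Kapranov \cite{Kap}. In particular, varieties of ML degree one are rigid up to translation in the torus.

This article extends that rigidity to all ML degrees. The \emph{number of moduli} $m(X)$ is the least transcendence degree over $\QQ$ of a field over which some translate of $X$ is defined. For a toric model this is the number $m(A,c)$ of algebraically independent odds ratios $c^v$, $v\in\ker_\ZZ(A)$.

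\begin{theorem*}[Moduli bound]
Every very affine variety $X$ of positive ML degree satisfies
\[
\mldeg(X)\geq m(X)+1.
\]
Moreover, for every scaled toric variety $X_{A,c}$ and every face $F$ of $\conv(A)$,
\[
\mldeg(X_{A,c})-\mldeg(X_{A_F,c_F})\geq m(A,c)-m(A_F,c_F).
\]
\end{theorem*}

The last difference is nonnegative, so the second inequality contains the monotonicity theorem of \cite{AOW}. For toric models with very general scalings, the first inequality is the classical bound $\deg\geq\operatorname{codim}+1$. The extremal cases of that bound were classified by del Pezzo and Bertini \cite{EH}, and for lattice polytopes by Batyrev and Nill \cite{BN}. Our second result is a counterpart for the ML degree. We call $X$ a \emph{Horn twist} of $Y$ if its critical points are those of $Y$, multiplied by a fixed Horn uniformization of the data. In this language, Huh's theorem says that the varieties of ML degree one are the Horn twists of points.

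\begin{theorem*}[Models with many moduli]
Let $X$ have ML degree $k\geq2$ and $m$ moduli. Suppose that $m=k-1$ or $m>3k/4$, and that $(k,m)\neq(4,3),(9,7)$. Then $X$ is a Horn twist of a curve of geometric genus at most $k-1-m$.
\end{theorem*}

The constant $3/4$ is optimal and both exceptions are needed. We do not classify the varieties in the two exceptional cases.

\begin{example}
\label{ex:segre}
The scaled independence model of a $2\times k$ table is the hypersurface $\sum_{j=1}^k x_j(1+c_jt)=1$ in the torus with coordinates $(t,x_1,\dots,x_k)$. The critical points of $u_0\log t+\sum_j u_j\log x_j$ are given by
\[
x_j=\frac{u_j}{u_1+\dots+u_k}\cdot\frac1{1+c_jt},\qquad\text{where}\quad \sum_{j=1}^k\frac{u_jc_jt}{1+c_jt}=u_0 .
\]
For very general $c$, the ML degree is $k$ and the ratios $c_j/c_1$ are $k-1$ moduli. The first factor of $x_j$ is a Horn uniformization, and the second parametrizes a rational curve.
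\end{example}

Our third result, Theorem \ref{thm:semiabelian}, replaces the torus by a semiabelian variety that is allowed to vary. If its abelian part has dimension $g$, there are at most $k+g-1$ moduli. For a curve in its Jacobian this number is $3g-3$.

All three results come from differentiating the critical values of the log-likelihood function with respect to the moduli. We show that these derivatives have no poles as algebraic functions of the data, even where critical points collide or leave the torus. The same derivatives appear as cotangent coordinates in \cite{MH}. Local analogues in singularity theory are the L\^e--Saito criterion \cite{LS} and Gabrielov's work on modality and the Milnor number \cite{Gab}.

Section \ref{sec:prelim} sets up likelihood covers, Horn twists and moduli. We prove the moduli bound in Section \ref{sec:bound} and the structure theorem in Section \ref{sec:many}. Section \ref{sec:semiabelian} treats semiabelian varieties. In Section \ref{sec:applications} we bound the dimensions of Euler strata from both sides and show that the data discriminant detects all moduli.

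\section{Likelihood Covers of Very Affine Varieties}
\label{sec:prelim}

A \emph{very affine variety} is an irreducible closed subvariety $X$ of $T=(\CC^*)^r$. For data $u\in\CC^r$, put $\omega_u=\sum_iu_i\,dx_i/x_i$ and
\[
\Lambda_X=\{(x,u)\in X_{\rm reg}\times\CC^r ~:~ \omega_u \text{ vanishes on } T_xX\}.
\]
This is a vector bundle over $X_{\rm reg}$, irreducible of dimension $r$. The ML degree $k=\mldeg(X)$ is the number of points in a general fibre of $\Lambda_X\to\CC^r$. We assume throughout that $k\geq1$. By construction, the following identity of one-forms holds on $\Lambda_X$:
\begin{equation}
\label{eq:legendre}
\sum_{i=1}^r u_i\frac{dx_i}{x_i}=0 .
\end{equation}

\begin{definition}
The \emph{likelihood cover} $\pi\colon N\to\PP^{r-1}$ of $X$ is the normalization of $\PP^{r-1}$ in the function field of $\PP(\Lambda_X)$. We write $\cO_N(1)=\pi^*\cO(1)$.
\end{definition}

Thus $N$ is a normal projective variety and $\pi$ is finite of degree $k$. The $x_i$ are rational functions on $N$, and linear forms in $u$ are sections of $\cO_N(1)$. A hyperplane $\{v\cdot u=0\}$ with $v\in\ZZ^r\setminus\{0\}$ is called \emph{rational}. Part (i) of the next lemma is the residue computation used in \cite{Kap,Huh14,SV}.

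\begin{lemma}
\label{lem:residue}
\begin{itemize}
\item[\textup{(i)}] Let $E$ be a prime divisor on a normal variety over a field of characteristic zero. Suppose that \eqref{eq:legendre} holds for rational functions $x_i\neq0$ and $u_i$, with the $u_i$ regular along $E$. Then $v\cdot u$ vanishes on $E$, where $v=(\ord_E x_1,\dots,\ord_Ex_r)$.
\item[\textup{(ii)}] Let $y_1,\dots,y_r$ be nonzero elements of a finite extension of $\CC(u)$ with $\sum_iu_i\,dy_i/y_i=0$, and let $Y\subset T$ be the variety with generic point $y$. Then $(y,u)$ is a generic point of $\Lambda_Y$. In particular, $\mldeg(Y)=[\CC(y,u):\CC(u)]$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take the residue of \eqref{eq:legendre} along $E$. For (ii), the map $\CC(y,u)\otimes\Omega_{\CC(y)/\CC}\to\Omega_{\CC(y,u)/\CC}$ is injective. The hypothesis therefore says that $(y,u)$ is a point of $\Lambda_Y$, and this point has transcendence degree $r=\dim\Lambda_Y$.
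\end{proof}

Let $b_1,\dots,b_s\in\ZZ^r\setminus\{0\}$ have sum zero, where $s=0$ is allowed. The associated \emph{Horn map} $h\colon\PP^{r-1}\dashrightarrow T$ has coordinates $h_i(u)=\prod_j(b_j\cdot u)^{b_{ji}}$. There are countably many Horn maps, and each satisfies $\sum_iu_i\,dh_i/h_i=\sum_jd(b_j\cdot u)=0$.

\begin{definition}
Let $(y,u)$ be a generic point of $\Lambda_Y$. The \emph{Horn twist} of $Y$ by $h$ is the very affine variety whose generic point is the coordinatewise product $h(u)\,y$.
\end{definition}

By Lemma \ref{lem:residue}(ii), twisting multiplies the critical points by $h(u)$ and preserves the likelihood cover. It also preserves the number of moduli, because $h$ is defined over $\QQ$ and $1/h$ is a Horn map up to signs.

We measure moduli with derivations $\partial\colon\CC\to\CC$. These act on polynomials through their coefficients. Recall that in characteristic zero a derivation extends to any larger field, with arbitrary values on a transcendence basis.

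\begin{lemma}
\label{lem:field}
There is a subfield $\KK_X\subset\CC$ of transcendence degree $m(X)$ with the following properties. Some translate of $X$ is defined over its algebraic closure. If $\partial$ is a derivation of $\CC$ and $\partial+\sum_i\xi_ix_i\,\partial/\partial x_i$ preserves the ideal of $X$ for some $\xi\in\CC^r$, then $\partial$ vanishes on $\KK_X$.
\end{lemma}

\begin{proof}
Let $I\subset\CC[x]$ be the ideal of $X$. Write the elements of a reduced Gr\"obner basis as $g_a=x^a+\sum_bc_{ab}x^b$ with $c_{ab}\neq0$. Translation by $t\in T$ multiplies $c_{ab}$ by $t^{a-b}$. Let $\KK_X$ be generated by the $T$-invariant Laurent monomials in the $c_{ab}$. This field lies in every field of definition of every translate of $X$. Conversely, the $T$-orbit of $(c_{ab})$ is cut out by binomial equations over $\KK_X$, so it has a point over the algebraic closure. Hence $\trdeg\KK_X=m(X)$.

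Now apply the given operator to $g_a$ and subtract $(\xi\cdot a)g_a$. The result lies in $I$ and involves only standard monomials, so it is zero. Thus $\partial c_{ab}/c_{ab}=\xi\cdot(a-b)$, and $\partial$ kills every invariant monomial.
\end{proof}

We now specialize to toric models. Let $A\in\ZZ^{(d+1)\times n}$ have first row all ones and distinct columns that generate $\ZZ^{d+1}$. We index the rows by $0,\dots,d$ and write $a\in A$ for a column. For $c\in(\CC^*)^n$, the variety $X_{A,c}\subset\PP^{n-1}$ is the closure of the image of $x\mapsto(c_ax^a)_{a\in A}$. Its ML degree is that of the hypersurface
\[
X=\Big\{x\in(\CC^*)^{d+1} ~:~ \sum_{a\in A}c_ax^a=1\Big\},
\]
where a vector of counts $w$ corresponds to $u=Aw$. The field of Lemma \ref{lem:field} is $\KK_{A,c}=\QQ(c^v: v\in\ker_\ZZ A)$. For a face $F$, the model $X_{A_F,c_F}$ is obtained from the columns in $F$, written in a basis of the lattice they generate.

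In the coordinates $\theta=(u_0x_0,x_1,\dots,x_d)$ on $\Lambda_X$, the projection to the data is
\begin{equation}
\label{eq:toric}
u=\sum_{a\in A}c_a\theta^a\,a .
\end{equation}
Its logarithmic Jacobian is $\sum_J\det(A_J)^2\prod_{a\in J}c_a\theta^a$, summed over the bases $J$ of $A$. For a general linear functional there is a unique basis of maximal weight, so the Jacobian is nonzero. Hence $\mldeg(X_{A,c})\geq1$ for every $c$.

\section{Bounding the Number of Moduli}
\label{sec:bound}

We first turn moduli into sections of $\cO_N(1)$. Given a derivation $\partial$ of $\CC$, choose an extension $\tilde\partial$ to $\CC(N)$ and define the rational section
\begin{equation}
\label{eq:phi}
\varphi_\partial=\sum_{i=1}^ru_i\frac{\tilde\partial x_i}{x_i}.
\end{equation}
If $\tilde\partial$ fixes the data, this is the derivative of the critical value $\sum_iu_i\log x_i$.

\begin{proposition}
\label{prop:regular}
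The section $\varphi_\partial$ is independent of the extension, depends $\CC$-linearly on $\partial$, and is regular on all of $N$. If it is a linear form in $u$, then $\partial$ vanishes on $\KK_X$. Consequently,
\[
h^0(N,\cO_N(1))\geq r+m(X).
\]
\end{proposition}

\begin{proof}
Two extensions differ by a $\CC$-linear derivation of $\CC(N)$, which contributes zero to \eqref{eq:phi} by \eqref{eq:legendre}. This gives independence, and linearity follows.

As $N$ is normal, it suffices to prove regularity along each prime divisor $E$, and we may choose the extension to suit $E$. Take \'etale coordinates $t,z_2,\dots,z_{r-1}$ at a general point of $E$, with $t$ a local equation of $E$. Let $\partial_E$ be the extension of $\partial$ that kills these coordinates. Derivations extend uniquely along \'etale maps, so $\partial_E$ preserves the local ring $\cO_{N,E}$. Write $x_i=t^{v_i}\varepsilon_i$ with $\varepsilon_i$ a unit. Then $\partial_Ex_i/x_i=\partial_E\varepsilon_i/\varepsilon_i$ lies in $\cO_{N,E}$, so $\varphi_\partial$ is regular along $E$.

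Suppose that $\varphi_\partial=\xi\cdot u$ with $\xi\in\CC^r$, and choose $\tilde\partial$ preserving the subfield $\CC(X)$. The vector $(\tilde\partial x_i/x_i-\xi_i)_i\in\CC(X)^r$ is then orthogonal to the generic fibre of $\Lambda_X\to X_{\rm reg}$. For $g$ in the ideal of $X$, that fibre contains $(x_i\,\partial g/\partial x_i)_i$. Therefore, in $\CC(X)$,
\[
0=\tilde\partial(g(x))=(\partial g)(x)+\sum_i x_i\frac{\partial g}{\partial x_i}\cdot\frac{\tilde\partial x_i}{x_i}=(\partial g)(x)+\sum_i\xi_ix_i\frac{\partial g}{\partial x_i}.
\]
By Lemma \ref{lem:field}, $\partial$ vanishes on $\KK_X$. Finally, derivations dual to a transcendence basis of $\KK_X$ give $m(X)$ sections that are linearly independent modulo $u_1,\dots,u_r$.
\end{proof}

To bound the number of sections we use the classical method of general linear sections.

\begin{lemma}
\label{lem:restrict}
Let $\Pi\subset\PP^{r-1}$ be a general linear subspace and $N_\Pi=\pi^{-1}(\Pi)$. A section of $\cO_N(1)$ that vanishes on $N_\Pi$ is a linear form vanishing on $\Pi$. Hence
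\[
h^0(N_\Pi,\cO(1))\geq m(X)+\dim\Pi+1.
\]
\end{lemma}

\begin{proof}
By Bertini's theorems, $N_\Pi$ is reduced, and it is normal and irreducible if $\dim\Pi\geq1$. We use induction on the codimension. Let $\Pi$ be cut out by a linear form $\ell$ in a general subspace $\Pi'$ of one dimension more. If $\varphi$ vanishes on $N_\Pi$, then $\varphi/\ell$ is regular on $N_{\Pi'}$, so it equals a constant $\lambda$. The induction hypothesis applies to $\varphi-\lambda\ell$. The inequality now follows from Proposition \ref{prop:regular}.
\end{proof}

\begin{theorem}[Moduli bound]
\label{thm:main}
Every very affine variety $X$ of positive ML degree satisfies $\mldeg(X)\geq m(X)+1$. Moreover, for every scaled toric variety $X_{A,c}$ and every face $F$ of $\conv(A)$,
\begin{equation}
\label{eq:face}
\mldeg(X_{A,c})-\mldeg(X_{A_F,c_F})\geq m(A,c)-m(A_F,c_F).
\end{equation}
\end{theorem}

\begin{proof}
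The first claim is Lemma \ref{lem:restrict} for a point $\Pi$, whose preimage consists of $k$ reduced points.

Both sides of \eqref{eq:face} add up along chains of faces, so we may take $F$ to be a facet. After a unimodular change of coordinates, the last row of $A$ is nonnegative and vanishes exactly on $F$. Let $k_F$ be the ML degree of the face, and let $e$ be the right-hand side of \eqref{eq:face}.

Choose derivations $\partial_1,\dots,\partial_e$ that vanish on $\KK_{A_F,c_F}$ and are dual to a transcendence basis of $\KK_{A,c}$ over that field. Differentiating $\sum_ac_ax^a=1$ and multiplying by $u_0$ gives
\[
\varphi_{\partial_j}=-\sum_{a\in A}(\partial_jc_a)\,\theta^a .
\]
The vector $(\partial_jc_a/c_a)_{a\in F}$ is orthogonal to $\ker A_F$, so it equals $(\xi_j\cdot a)_{a\in F}$ for some $\xi_j\in\CC^{d+1}$. By \eqref{eq:toric}, the section $\psi_j=\varphi_{\partial_j}+\xi_j\cdot u$ involves only monomials $\theta^a$ with $a\notin F$. It is therefore divisible by $\theta_d$, and so is $u_d$.

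Setting $\theta_d=0$ in \eqref{eq:toric} gives a dominant map to the hyperplane $\{u_d=0\}$. Its degree is $k_F$ times the index in $\ZZ^d$ of the lattice generated by $A_F$. Hence the order of vanishing in $\theta_d$ is the valuation of a prime divisor $E\subset N$ that has degree at least $k_F$ over this hyperplane. The sections $u_d,\psi_1,\dots,\psi_e$ vanish on $E$.

Let $\Gamma\subset N$ be the preimage of a general line. It is a smooth irreducible curve on which $\cO(1)$ has degree $k$, and it meets $E$ in at least $k_F$ points. By Proposition \ref{prop:regular}, the $\psi_j$ are independent modulo linear forms. By Lemma \ref{lem:restrict}, the sections $u_d,\psi_1,\dots,\psi_e$ remain independent on $\Gamma$. We obtain $e+1$ independent sections of a line bundle of degree $k-k_F$ on $\Gamma$. Thus $e\leq k-k_F$.
\end{proof}

In terms of families, the first inequality reads as follows.

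\begin{corollary}
\label{cor:family}
Let $(X_b)_{b\in B}$ be an algebraic family of very affine varieties in $T$ of ML degree $k\geq1$. If each member is a translate of only countably many members, then $\dim B\leq k-1$.
\end{corollary}

\begin{proof}
Define the family over a countable field $\KK_0$, and pick $b\in B$ of transcendence degree $\dim B$ over $\KK_0$. By Theorem \ref{thm:main}, a translate of $X_b$ is defined over an extension $\KK$ of $\KK_0$ of transcendence degree at most $k-1$. For $\sigma\in\operatorname{Aut}(\CC/\KK)$, the variety $X_{\sigma(b)}$ is a translate of $X_b$. So $b$ has a countable orbit, and hence it is algebraic over $\KK$.
\end{proof}

\section{Models with Many Moduli}
\label{sec:many}

If $X$ has many moduli, the surface sections of $N$ have small degree relative to their number of sections. Such surfaces are ruled by lines, by results of Reid \cite{Reid} and Xiao \cite{Xiao}; we include the short argument in the form we need. We then apply the residue argument of Kapranov and Huh to each line of the ruling.

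\begin{theorem}[Models with many moduli]
\label{thm:many}
Let $X$ have ML degree $k\geq2$ and $m$ moduli. Suppose that $m=k-1$ or $m>3k/4$, and that $(k,m)\neq(4,3),(9,7)$. Then $X$ is a Horn twist of a curve of geometric genus at most $k-1-m$.
\end{theorem}

\begin{proof}
In both cases $m\geq k/2$. Let $\Gamma\subset N$ be the preimage of a general line, and let $\gamma$ be its genus. Lemma \ref{lem:restrict} gives $h^0(\Gamma,\cO(1))\geq m+2>k/2+1$. By Clifford's theorem $\cO_\Gamma(1)$ is nonspecial, and Riemann--Roch yields
\begin{equation}
\label{eq:genus}
\gamma\leq k-1-m.
\end{equation}
Since $k\geq2$, we have $0<\dim X<r$. If $r=2$, then $X$ is a curve birational to $\Gamma$ and we are done. Assume from now on that $r\geq3$.

For a fixed Horn map $h$, let $Y_h$ be the closure of the image of $x/h\colon N\dashrightarrow T$. For a general plane $\Pi$, the image of $N_\Pi$ has dimension $\min(2,\dim Y_h)$. Indeed, at a general point of $N$, the surface sections through that point realize a general tangent plane. Horn maps and rational hyperplanes are countable in number. We can thus fix a general plane $\Pi$ that has this property for all $h$ and lies in no rational hyperplane.

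Let $S$ be the minimal resolution of $N_\Pi$ and $H$ the pullback of $\cO(1)$. Then $H$ is nef, $H^2=k$, and we may take $\Gamma\in|H|$. Adjunction and \eqref{eq:genus} give $K_S\cdot H=2\gamma-2-k<0$. Hence $S$ is birationally ruled. In particular $K_S^2\leq9$, with equality only for $S=\PP^2$.

Suppose that $K_S+H$ is nef. Then $2\gamma-2=(K_S+H)\cdot H\geq0$, so $m\leq k-2$ by \eqref{eq:genus}. The hypothesis forces $4m\geq3k+1$, and therefore
\[
0\leq(K_S+H)^2=K_S^2+4\gamma-4-k\leq K_S^2+3k-4m-8\leq K_S^2-9 .
\]
Equality must hold throughout. This gives $(S,H)=(\PP^2,\cO(3))$ and $(k,m)=(9,7)$, which is excluded.

So $K_S+H$ is not nef. By the cone theorem it is negative on a $K_S$-negative extremal ray. Such a ray is spanned by a $(-1)$-curve, a line in $S=\PP^2$, or a fibre of a $\PP^1$-bundle structure on $S$ \cite[\S1.3--1.4]{KM}. A $(-1)$-curve would have $H$-degree zero, contradicting minimality of the resolution. If $S=\PP^2$, then $H=\cO(2)$ because $k\geq2$, and we are in the excluded case $(4,3)$. Hence $S$ is a $\PP^1$-bundle whose fibres $R$ satisfy $H\cdot R<2$. As $H$ is big, $H\cdot R=1$. Each fibre maps isomorphically onto a line in $\Pi$, and $\Gamma$ is a section of the bundle.

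For all but countably many fibres $R$, the $x_i$ restrict to nonzero rational functions satisfying \eqref{eq:legendre}, and the image of $R$ lies in no rational hyperplane. Fix such a fibre and put $v_p=(\ord_px_i|_R)_i\in\ZZ^r$ for $p\in R$. These vectors sum to zero. If $v_p\neq0$, then $v_p\cdot u$ is a nonzero section of a line bundle of degree one on $R$. By Lemma \ref{lem:residue}(i), its divisor is $p$. The Horn map $h$ defined by the nonzero $v_p$ therefore has the same divisor on $R$ as $x$, coordinate by coordinate. Thus $x/h$ is constant on $R$.

By countability, a single $h$ works for infinitely many fibres. Then $x/h$ is constant on the general fibre, so its restriction to $S$ factors through the base curve, which has genus $\gamma$. By the choice of $\Pi$, we get $\dim Y_h\leq1$. Lemma \ref{lem:residue}(ii), applied to $y=x/h$, shows that $X$ is the Horn twist of $Y_h$ by $h$ and that $\mldeg(Y_h)=k\geq2$. So $Y_h$ is a curve, and it is dominated by a curve of genus $\gamma$. We conclude by \eqref{eq:genus}.
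\end{proof}

\begin{corollary}
Let $X$ have ML degree $k\neq1,4$ and $k-1$ moduli. Then its critical points are rational functions of $u$ and a root $t$ of a polynomial $\ell_0(u)+\ell_1(u)t+\dots+\ell_k(u)t^k$ whose coefficients are linear forms. This applies to every variety of ML degree two with $m(X)>0$.
\end{corollary}

\begin{proof}
The curve in Theorem \ref{thm:many} has a birational parametrization $y(t)$. Clear denominators and common factors in its likelihood equation $\sum_iu_i\,y_i'(t)/y_i(t)=0$.
\end{proof}

The next example shows that the numerical hypotheses of Theorem \ref{thm:many} are sharp.

\begin{example}
Let $A$ consist of the lattice points of $[0,2]\times[0,s]$ with $s\geq2$, or of the standard triangle dilated by two or by three. For very general $c$, the pair $(k,m)$ equals $(4s,3s)$, $(4,3)$ or $(9,7)$, respectively. Since the ML degree equals the degree, the linear projection $X_{A,c}\dashrightarrow\PP^2$ given by \eqref{eq:toric} has no base points, and $N=X_{A,c}$. None of these surfaces contains a line. In contrast, the likelihood cover of a curve in $(\CC^*)^3$ is swept out by curves of degree one, one for each general point of the curve. So these models are not Horn twists of curves.
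\end{example}

\section{Semiabelian Varieties}
\label{sec:semiabelian}

Let $G$ be a semiabelian variety of dimension $r$, that is, an extension of an abelian variety $Q$ by a torus. Replacing the $dx_i/x_i$ by a basis $\omega_1,\dots,\omega_r$ of invariant one-forms defines the ML degree and the likelihood cover of an irreducible closed subvariety $X\subset G$. For smooth $X$ the ML degree is again $|\chi(X)|$ \cite{FK}. We call two pairs $(G,X)$ isomorphic if an isomorphism of the ambient varieties matches the subvarieties.

\begin{theorem}
\label{thm:semiabelian}
Let $(G_b,X_b)_{b\in B}$ be an algebraic family of such pairs over an irreducible variety. Suppose that the abelian part of $G_b$ has dimension $g$, and that $X_b$ has ML degree $k\geq1$ and lies in no coset of a proper closed subgroup. If each member is isomorphic to only countably many members, then
\[
\dim B\leq k+g-1.
\]
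\end{theorem}

A curve of genus $g$ with $s\neq1$ punctures and $2g-2+s>0$ embeds in its generalized Jacobian with $k=2g-2+s$. The bound is then $3g-3+s$, so it is attained. For earlier bounds on the moduli of irregular surfaces, see \cite{Cat,Reider}. Our proof is modeled on period coordinates for abelian differentials \cite{Vee}: the differences of critical values are relative periods of $\omega_u$.

\begin{proof}
Let $(G,X)$ be the generic member over an algebraic closure $\KK$ of $\CC(B)$. As a field, $\KK$ is isomorphic to $\CC$, so the earlier arguments apply over it. Compactify $G$ to a bundle $\bar G\to Q$ whose fibre is a product of projective lines. The boundary $D$ has simple normal crossings, the $\omega_i$ trivialize $\Omega^1_{\bar G}(\log D)$, and $H^1(\cO_{\bar G})=H^1(\cO_Q)$ has dimension $g$.

Assume that $\dim B\geq k+g$. We will find a nonzero $\CC$-linear derivation $\partial$ of $\KK$ that lifts to a derivation of $\cO_{\bar G}$ preserving the ideals of $D$ and $\bar X$. Over some variety \'etale over $B$, this gives a nowhere vanishing vector field, with a lift to the compactified family that is tangent to both subvarieties. Its flow identifies the pairs along a disc, contrary to the hypothesis.

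\smallskip
\emph{Local sections.} Choose a resolution $\tilde N\to N$ on which the map $\rho\colon\tilde N\to\bar G$ is a morphism. Take $\omega_1$ general, let $e_1,\dots,e_r$ be the invariant vector fields dual to the $\omega_i$, and let $Z\subset\tilde N$ be the $k$ points over $(1:0:\dots:0)$. Cover $\bar G$ by affine charts $U_\alpha$ with \'etale coordinates adapted to $D$. Every $\partial$ has lifts $\partial_\alpha$ to these charts that preserve the components of $D$. For an extension $\tilde\partial$ of $\partial$ to $\KK(\tilde N)$, the difference $\tilde\partial\rho^*-\rho^*\partial_\alpha$ is a $\KK$-linear derivation, so we can put
\[
\varphi_\alpha=\sum_iu_i\,\omega_i(\tilde\partial\rho^*-\rho^*\partial_\alpha).
\]
Since $\sum_iu_i\rho^*\omega_i=0$, this is independent of $\tilde\partial$. It is a regular section of $\cO(1)$ on $\rho^{-1}(U_\alpha)$. To see this along a prime divisor $E$, take $\tilde\partial=\partial_E$ as in Proposition \ref{prop:regular}. Regular one-forms give regular terms, and a logarithmic form $dz/z$ gives $\partial_E(\rho^*z)/\rho^*z-\rho^*(\partial_\alpha z/z)$, which is also regular. On overlaps,
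\begin{equation}
\label{eq:cocycle}
\varphi_\alpha-\varphi_\beta=\sum_iu_i\,\rho^*\big(\omega_i(\partial_\beta-\partial_\alpha)\big).
\end{equation}
For an invariant form $\omega$, let $\kappa_\partial(\omega)\in H^1(\cO_{\bar G})$ be the class of the cocycle $\omega(\partial_\beta-\partial_\alpha)$.

\smallskip
\emph{Choice of $\partial$.} The derivations with $\kappa_\partial(\omega_1)=0$ form a $\KK$-vector space of dimension at least $\dim B-g\geq k$. Take $k$ independent ones. Adding function multiples of $e_1$ to their lifts, we arrange that $\omega_1(\partial_\beta-\partial_\alpha)=0$. By \eqref{eq:cocycle}, the values of $\varphi_\alpha/u_1$ on $Z$ then do not depend on $\alpha$, and they form a vector in $\KK^k$. Some nontrivial linear combination of our $k$ derivations, with their lifts, gives a multiple of $(1,\dots,1)$. Adding a constant multiple of $e_1$ to all lifts makes this vector zero. We have thus found $\partial\neq0$ for which all $\varphi_\alpha$ vanish on $Z$.

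\smallskip
\emph{A global lift.} Let $\omega'$ be a general combination of $\omega_2,\dots,\omega_r$, and let $\Gamma\subset\tilde N$ be the curve over the line of forms $u_1\omega_1+u'\omega'$. The divisor of $u'$ on $\Gamma$ is $Z$, so the functions $\varphi_\alpha/u'$ are regular on $\Gamma\cap\rho^{-1}(U_\alpha)$. By \eqref{eq:cocycle}, the class $\kappa_\partial(\omega')$ maps to zero under
\[
H^1(\cO_{\bar G})\longrightarrow H^1(\cO_{\tilde N})\longrightarrow H^1(\cO_\Gamma).
\]
The first map is injective because the Albanese variety of $\tilde N$ surjects onto $Q$. The second is injective by Kawamata--Viehweg vanishing \cite[\S2.5]{KM}, applied to successive general members of the nef and big system pulled back from $\PP^{r-1}$. Hence $\kappa_\partial(\omega_i)=0$ for all $i$.

After adding function multiples of $e_2,\dots,e_r$, the $\partial_\alpha$ glue to a global lift $\bar\partial$. This does not change the values of the $\varphi_\alpha$ on $Z$. They now glue to a section of $\cO(1)$, which descends to $N$ and vanishes on a general fibre. By the first assertion of Lemma \ref{lem:restrict}, it is a linear form $\xi\cdot u$. Replacing $\bar\partial$ by $\bar\partial+\sum_i\xi_ie_i$ makes it zero. If we choose $\tilde\partial$ to preserve $\KK(X)$, this says that $\tilde\partial\rho^*-\rho^*\bar\partial$ is tangent to $X$ at its generic point. So $\rho^*\bar\partial$ kills the ideal of $\bar X$, which means that $\bar\partial$ preserves this ideal.
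\end{proof}

\section{Applications}
\label{sec:applications}

We begin with Euler stratifications of toric models. The torus $T=(\CC^*)^{d+1}$ acts freely on scalings by $c_a\mapsto t^ac_a$ and preserves the ML degree. The generic value of the ML degree is $\deg(X_A)$ \cite{ABB}. Matsubara-Heo \cite{MH} proved the following purity statement for smooth bases, using $D$-modules. We need it for singular bases, and give a direct proof.

\begin{proposition}
\label{prop:purity}
Let $B\subset(\CC^*)^n$ be closed and irreducible, with generic ML degree $k_B$. Then $\mldeg(X_{A,c})\leq k_B$ for all $c\in B$. The locus of strict inequality is closed, and it is empty or of pure codimension one in $B$.
\end{proposition}

\begin{proof}
We may replace $B$ by its normalization. Equation \eqref{eq:toric} defines a map $B\times T\to B\times\CC^{d+1}$ of degree $k_B$. It factors as a birational morphism $\iota\colon B\times T\to M$ to a normal variety, followed by a finite map. Let $E\subset M$ be the union of the zero and polar divisors of the $\theta_i$. Off $E$ the $\theta_i$ are units, so $\iota$ is an isomorphism over $M\setminus E$. By Zariski's main theorem, $\iota$ is a local isomorphism wherever it is quasi-finite, so such points map to $M\setminus E$.

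Fix $c$ and let $u$ be general. By the above, $\mldeg(X_{A,c})$ counts the points of $M\setminus E$ over $(c,u)$, and the finite map is \'etale at these points. The full fibre has at most $k_B$ points because $B\times\CC^{d+1}$ is normal. Thus $\mldeg(X_{A,c})\leq k_B$, with equality exactly when the fibre misses $E$.

Each component of $E$ maps onto a prime divisor of $B\times\CC^{d+1}$. Suppose that it dominates $B$. Since $\theta=(u_0x_0,x_1,\dots,x_d)$, either $u_0$ vanishes on it or some $x_i$ has nonzero order. By Lemma \ref{lem:residue}(i) over $\CC(B)$, its image is the product of $B$ and a rational hyperplane, which a general $u$ avoids. The remaining images have the form $B'\times\CC^{d+1}$ with $B'\subset B$ a prime divisor. The ML degree drops exactly on the union of these $B'$.
\end{proof}

\begin{corollary}[Dimension of Euler strata]
Let $W$ be an irreducible component of $\{c\in(\CC^*)^n:\mldeg(X_{A,c})=k\}$. Then
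\[
k-1-\big(\deg(X_A)-n+d\big)\;\leq\;\dim(W/T)\;\leq\;k-1 .
\]
In particular, if $X_A$ has minimal degree $n-d$, then $\dim(W/T)=k-1$ for every $W$.
\end{corollary}

\begin{proof}
The odds ratios $c^v$ are the characters of $(\CC^*)^n/T$. Hence $m(A,c)\geq\dim(W/T)$ for very general $c\in W$, and Theorem \ref{thm:main} gives the upper bound.

For the lower bound, start with $B_0=(\CC^*)^n$. As long as $k_{B_j}>k$, Proposition \ref{prop:purity} provides a prime divisor $B_{j+1}\subset B_j$ that contains $W$ and has smaller generic ML degree. After at most $\deg(X_A)-k$ steps we reach $k_{B_j}=k$, and then $W$ is dense in $B_j$. So $\dim W\geq n-\deg(X_A)+k$.
\end{proof}

Next we consider the exceptional locus in the data, whose interaction with the scalings is raised in \cite[\S4]{AOW} and studied for toric models in \cite{GST}. For any very affine variety $X$, let $\delta_X\in\CC[u]$ be the reduced equation of those components of the branch divisor of $\pi$ that are not rational hyperplanes. We scale it so that one coefficient equals one. This \emph{data discriminant} detects all moduli of $X$.

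\begin{theorem}
Some translate of $X$ is defined over the algebraic closure of the field generated by the coefficients of $\delta_X$. In particular, up to translation, only countably many very affine varieties share a data discriminant.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:field}, it suffices to show that a derivation $\partial$ killing the coefficients of $\delta_X$ vanishes on $\KK_X$. Let $\tilde\partial$ be its extension to $\CC(N)$ that kills all ratios $u_i/u_j$. We claim that the functions $\tilde\partial x_i/x_i$ are regular along every prime divisor $E\subset N$. They are then constant, so $\varphi_\partial$ is a linear form and Proposition \ref{prop:regular} finishes the proof.

Suppose first that $\pi(E)$ is neither a rational hyperplane nor a component of $\{\delta_X=0\}$. Then $\pi$ is \'etale at a general point of $E$, so $\tilde\partial$ preserves $\cO_{N,E}$. The $x_i$ are units in this ring by Lemma \ref{lem:residue}(i), and the claim follows.

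Otherwise $\pi(E)$ has a local equation $q$ with $\tilde\partial q=0$, since $\partial$ kills all numbers algebraic over the coefficients of $\delta_X$. Choose the coordinates $t,z_2,\dots,z_{r-1}$ in the proof of Proposition \ref{prop:regular} so that the $z_j$ are ratios of data coordinates. Then $\tilde\partial=\partial_E+\lambda\,t\,\partial/\partial t$ for some $\lambda\in\CC(N)$. Writing $q=t^e\varepsilon$ with $e\geq1$ and $\varepsilon$ a unit, we find
\[
0=\frac{\tilde\partial q}{q}=\frac{\partial_E\varepsilon}{\varepsilon}+\lambda\Big(e+\frac t\varepsilon\frac{\partial\varepsilon}{\partial t}\Big).
\]
The factor in parentheses is a unit, so $\lambda\in\cO_{N,E}$. Hence $\tilde\partial x_i/x_i\in\cO_{N,E}$.
\end{proof}

For linear models, the moduli bound becomes a statement about matroids. It parallels Speyer's use of the beta invariant to bound the number of maximal cells in a matroid subdivision \cite{Spe}.

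\begin{corollary}
The space of complex realizations of a connected matroid $\mathsf M$ on at least two elements, up to projective equivalence, has dimension at most $\beta(\mathsf M)-1$.
\end{corollary}

\begin{proof}
A realization gives a linear very affine variety of ML degree $\beta(\mathsf M)\geq1$ \cite{OT}. Two of these are translates exactly when the realizations are projectively equivalent. Now apply Corollary \ref{cor:family}.
\end{proof}

\begin{example}[Feynman integrals]
Consider a family of Feynman integrals whose Lee--Pomeransky polynomial $f$ has a full-dimensional Newton polytope. The number of master integrals, in the sense of \cite{BBKP}, is $|\chi((\CC^*)^d\setminus\{f=0\})|$. This is the ML degree of the hypersurface $x_0f=1$. By Theorem \ref{thm:main} it exceeds the number of algebraically independent odds ratios of the coefficients of $f$, however special the kinematics. The bound is attained by the bubble graph with two masses. Here
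\[
f=x_1+x_2+m_1^2x_1^2+(m_1^2+m_2^2-p^2)x_1x_2+m_2^2x_2^2,
\]
with three master integrals and the two moduli $m_1^2/p^2$ and $m_2^2/p^2$.
\end{example}

\end{document}
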